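# A short proof of the logarithmic resistance bound for the uniform infinite half-plane map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzinski and Lehéricy proved that in the uniform infinite half-plane map, the effective resistance from the root to distance $r$ is almost surely at least $c\log r$ for large $r$. We give a short proof. We keep their self-dual blocks, but find them at the deterministic scales $7^n$ using a single exit time of a random walk. No scaling limit and no estimate on degrees or boundary distances is needed. The conclusion is slightly stronger: resistance $c\log r$ is already reached within a set of $r$ vertices.

## 1. Introduction

Let $Q$ be the uniform infinite half-plane quadrangulation with simple boundary (UIHPQ). Colour its vertices properly in black and white, with the root vertex $o$ white. In each inner face, draw the diagonal between the two white corners. These diagonals form a locally finite multigraph $G$. It is connected, because the diagonals of two adjacent faces meet.

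The *uniform infinite half-plane map* $M_\infty$ is the infinite piece left when $G$ is cut at the pinch points of its boundary [BL, §1.3]. It is shown separately in [BL, §5] that this map is the local limit of critical Boltzmann maps with a long simple boundary. We use only that $M_\infty$ is, by definition, an infinite connected subgraph of $G$.

Let $\rho$ be the root of $M_\infty$. The hull $B_r^\bullet$ is the ball of radius $r$ around $\rho$, together with the finite components of its complement. Write $R_M$ for effective resistance in a graph $M$ with unit conductances.

**Theorem 1** (Budzinski–Lehéricy [BL, Theorem 1]). *There is a constant $c>0$ such that almost surely, for all large $r$,*
$$R_{M_\infty}(\rho\leftrightarrow M_\infty\setminus B_r^\bullet)\ge c\log r .$$
*In particular, $M_\infty$ is almost surely recurrent.*

To my knowledge this is the best known bound, and the proof in [BL] is the only previous one. Earlier, circle packing was used to prove recurrence of the uniform full-plane models by Gurel-Gurevich and Nachmias [GN], and of the half-plane triangulation by Angel and Ray [AR]. As noted in [BL], that method is only expected to give bounds of order $\log\log r$ when degrees are unbounded.

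We prove the following form of the result.

**Theorem 2.** *There is a constant $c>0$ such that the following holds almost surely. For every infinite connected subgraph $M$ of $G$, every vertex $x$ of $M$ and all large $r$, there is a connected set $U\ni x$ of at most $r$ vertices of $M$ with*
$$R_M(x\leftrightarrow M\setminus U)\ge c\log r .$$
*For $(M,x)=(G,o)$ and a given $r$, such a set exists with probability $1-O(r^{-c})$.*

Such a set $U$ lies in the ball of radius $r$ around $x$, hence in its hull. So Theorem 1 follows by taking $(M,x)=(M_\infty,\rho)$.

### What is borrowed and what is new

The strategy is due to [BL]. A Boltzmann quadrangulation has resistance at least $1$ between suitable arcs with probability at least $1/2$, by self-duality. One finds such blocks by peeling at a fixed distance from the explored region, and puts them in series.

Most of the work in [BL, §§3–4] goes into finding the blocks and controlling where they lie. That is the part we replace.

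| Task | In [BL] | Here |
|---|---|---|
| Find a block with positive probability | Three stopping times, convergence to a stable Lévy process, and exclusion of steps with two large holes | One exit time $\tau$; the probability is exactly $\mathbb E\tau$ times a one-step probability |
| Control the scales | Random scales, with moment bounds on boundary lengths through the running minimum of the walk | The scales are $7^n$ |
| Control graph distances | A second peeling exploration, exponential tails for boundary distances, and chaining over scales | Count the explored vertices, using the same $\mathbb E\tau$ |
| Pass from $G$ to $M_\infty$ | Comparison of hulls under pruning | Restrict a test function |

No lemma of [BL] is assumed. The only inputs about random maps are the standard facts (F1)–(F3) below.

## 2. Preliminaries

The letters $c,C$ denote positive absolute constants that may change from line to line. The energy of a function on a graph is $\mathcal E(f)=\sum_{uv}(f(u)-f(v))^2$, summed over edges. By Dirichlet's principle [LP, Chapter 2], if $f$ vanishes outside a finite set $U\ni x$ and $f(x)\neq0$, then
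$$R_M(x\leftrightarrow M\setminus U)\ge f(x)^2/\mathcal E(f). \tag{1}$$

**(F1) Enumeration** ([BG, §2.2], [AC, §2.2]). The number of rooted quadrangulations with a simple boundary of length $2p$ and $n\ge p-1$ inner faces is
$$q_{n,p}=3^{n-p}\,\frac{(3p)!}{p!\,(2p-1)!}\,\frac{(2n+p-1)!}{(n-p+1)!\,(n+2p)!}.$$
Moreover,
$$w_p:=(2/9)^p\sum_n 12^{-n}q_{n,p}\asymp p^{-5/2}.$$
The *Boltzmann disc* $D_p$ is such a quadrangulation chosen with probability proportional to $12^{-n}$. Its law is invariant under moving the root along the boundary. We write $|D_p|$ for its number of inner faces.

**(F2) Peeling** ([AC, §2.3]). A *peeling step* reveals the inner face of $Q$ at a chosen boundary edge. This face cuts off $k\in\{0,1,2\}$ finite holes. For prescribed perimeters $2p_1,\dots,2p_k$ of the holes, the face has $1$, $4$ or $3$ possible positions when $k=0,1,2$ respectively. Each position has probability $\frac38\prod_i w_{p_i}$.

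Given the position, the holes contain independent Boltzmann discs, and the infinite remainder is an independent UIHPQ. We remove the face and the holes, and continue in the remainder. If each peeled edge is chosen as a function of the past, the successive steps, including the contents of their holes, are i.i.d.

**(F3) Zero drift** ([AC, Proposition 3]). A step replaces a boundary segment containing the peeled edge by a path of at most three edges with the same endpoints. The change in length, $X=2-2\sum_i p_i$, satisfies $\mathbb EX=0$.

Let $W$ be the number of faces removed in one step. We need two routine consequences of these facts:
$$\mathbb P(|X|=j)\le Cj^{-5/2}\quad(j\ge1),\qquad\qquad \mathbb E\,W^{1/3}<\infty. \tag{2}$$

The first holds because $w_p+\sum_{0<i<p}w_iw_{p-i}\le Cp^{-5/2}$. For the second, let $n\ge1$ and $m=2n+p+1$. The bounds $\binom{3p}{p}\le(27/4)^p$ and $\binom{m}{n+2p}\le2^m$ give
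$$q_{n,p}=3^{n-p}\,\frac{2p}{m(m-1)}\binom{3p}{p}\binom{m}{n+2p}\le 12^n\Big(\frac92\Big)^p\frac{p}{n^2}.$$
Thus $w_p\,\mathbb P(|D_p|=n)\le p/n^2$. Splitting at $n=p^4$ yields
$$w_p\,\mathbb E|D_p|^{1/3}\le w_p\,p^{4/3}+p\sum_{n>p^4}n^{-5/3}\le Cp^{-7/6}.$$
By (F2) and subadditivity of the cube root, $\mathbb EW^{1/3}\le1+C\sum_p w_p\,\mathbb E|D_p|^{1/3}<\infty$.

## 3. Self-duality

The first lemma is a variant of the block estimate in [BL, §2]. Its proof uses the classical conjugate of a discrete harmonic function, which goes back to [BSST].

**Lemma 3.** *Let $L\ge3$ be odd and $p\ge2L$. Label the boundary vertices of $D_p$ cyclically by $\mathbb Z/2p\mathbb Z$, and fix the colour of vertex $0$. Put*
$$A=\{0,\dots,L-1\},\qquad B=\{2L,\dots,3L-1\}.$$
*With probability at least $1/2$, the graph of white diagonals of $D_p$ carries a function $h$ with $\mathcal E(h)\le1$ that equals $0$ on the white vertices of $A$ and $1$ on those of $B$.*

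*Proof.* Let $h$ minimise the energy under these boundary conditions, and put $\kappa=\mathcal E(h)>0$. Let $\kappa'$ be the corresponding minimum for the black diagonals and the arcs $A+L$ and $B+L$. Rotation by the odd number $L$ exchanges the colours, so $\kappa$ and $\kappa'$ have the same law. It therefore suffices to show that $\kappa\kappa'\le1$.

Write $\Delta h(v)=\sum_{u\sim v}(h(v)-h(u))$. This vanishes outside $A\cup B$, and $\sum_{v\in B}\Delta h(v)=\kappa$. Define $g$ on the black vertices, up to an additive constant, by requiring
$$g(b')-g(b)=h(v')-h(v)$$
in each face with corners $v,b,v',b'$ in counterclockwise order, where $v,v'$ are white. This is consistent. Indeed, the sum of the increments along a simple black cycle is, up to sign, the sum of $\Delta h$ over the enclosed white vertices. These are not boundary vertices, so the sum is zero.

Follow the boundary from one black vertex to the next, passing a white vertex $v$. Summing over the faces around $v$ shows that $g$ changes by $\pm\Delta h(v)$, where the sign depends only on the direction of travel. Hence $g$ is constant on $A+L$ and on $B+L$, and the two constants differ by $\kappa$. Since $\mathcal E(g)=\mathcal E(h)=\kappa$, we get $\kappa'\le\mathcal E(g/\kappa)=1/\kappa$. ∎

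## 4. One stage of the exploration

Fix an odd integer $L\ge7$. Let $H$ be a UIHPQ whose boundary vertices are labelled by $\mathbb Z$ from left to right. A *stage at scale $L$* is the following procedure.

> Repeatedly peel the edge $[0,1]$. After each step, relabel the new boundary so that the vertices far to the right keep their labels. Let $X_t$ be the change in length at step $t$, and let $S_t=X_1+\dots+X_t$. Stop after step
> $$\tau=\min\{t:\ |S_t|\ge L/4\}.$$

Call a step a *long chord* if a side of the revealed face joins vertex $1$ to a vertex $2p$ with $p\ge2L$, and the fourth vertex of the face is not on the boundary. Such a step cuts off a single disc $D$, with boundary $1,2,\dots,2p$. By (F1) and (F2), a given step is a long chord with probability
$$\pi=\tfrac38\sum_{p\ge2L}w_p\asymp L^{-3/2}.$$

**Lemma 4.** *We have $\mathbb E\tau\le CL^{3/2}$, and step $\tau$ is a long chord with probability at least $c$.*

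*Proof.* A long chord has $X\le2-4L$, so it ends the stage. Since $\{\tau\ge t\}$ is independent of step $t$,
$$\mathbb P(\text{the stage ends with a long chord})=\sum_{t\ge1}\mathbb P(\tau\ge t)\,\pi=\pi\,\mathbb E\tau. \tag{3}$$
In particular $\mathbb E\tau\le1/\pi\le CL^{3/2}$.

It remains to show that $\mathbb E\tau\ge cL^{3/2}$. This is a standard exit-time bound (see [P]), and here is a proof. The function $F(x)=\sqrt{1+x^2}$ has $|F'|\le1$ and $|F''|\le1$, so
$$F(x+y)-F(x)\le F'(x)\,y+\min(y^2,2|y|).$$
Take $x=S_{t-1}/L$ and $y=X_t/L$, sum over $t\le\tau$, and take expectations. The linear terms vanish because $\mathbb EX=0$ and $\mathbb E\tau<\infty$. Using (2), we obtain
$$F(1/4)-1\le\mathbb E\tau\cdot\mathbb E\min\Big(\frac{X^2}{L^2},\frac{2|X|}{L}\Big)\le CL^{-3/2}\,\mathbb E\tau. \qquad ∎$$

The next lemma is deterministic. Suppose that some boundary vertices of $H$ are *marked*, all of them in $B=\{2L,\dots,3L-1\}$. During the stage, also mark every vertex of every removed face.

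**Lemma 5.**

*(a) At the end of the stage, the marked vertices of the remaining half-plane lie in a boundary interval of $7L$ vertices.*

*(b) Suppose the last step is a long chord cutting off $D$. Read the boundary labels of $D$ modulo $2p$, so that $A=\{2p,1,\dots,L-1\}$. Then the vertices of $B$ lie on $\partial D$ with their original labels, and a face of $H$ outside $D$ can meet $D$ only at vertices of $A$.*

```
    ______________ side of the last peeled face ______________
   /                            D                             \
  1 ... L-1  |  L ... 2L-1  |  2L ... 3L-1  |  3L ... 2p-1  |  2p
      A                              B                         A
```

*Proof.* For $t<\tau$ we have $|X_t|<L/2$. The segment replaced at step $t$ contains $0$ and has at most $|X_t|+3<L$ edges, so it lies in $(-L,L)$. By induction, the faces removed before step $\tau$ therefore avoid two sets of vertices:

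- those with initial label $j\ge L$, which keep their labels;
- those with initial label $j\le-2L$, which have label $j-S_t<-L$ at each time $t<\tau$.

(a) It follows that at time $\tau-1$, the marked vertices of the remaining half-plane lie in the boundary interval $(-3L,3L)$. The last step replaces a segment containing $[0,1]$ by at most three edges. However long that segment is, the marked vertices then fit in an interval of $(6L-1)+2\le7L$ vertices.

(b) The vertices $L,\dots,2p-1$ have kept their labels and belong to no face removed before step $\tau$. The chord passes over them, so all faces of $H$ incident to them lie in $D$. The same is true of the inner vertices of $D$. The remaining vertices of $D$ form $A$. ∎

## 5. Proof of Theorem 2

**The exploration.** Start from $Q$ with only $o$ marked. For $n=1,2,\dots$, run a stage at scale $L=7^n$ in the remaining half-plane. Before each stage, shift the labels so that the marked vertices of this half-plane lie in $B=\{2L,\dots,3L-1\}$. Lemma 5(a) shows that this is always possible.

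Let $\tau_n$ be the duration of stage $n$. Let $V_n$ be the set of all vertices of $Q$ marked before stage $n$. It consists of $o$ and the vertices of all faces removed so far.

Call a stage *good* if it ends with a long chord and the disc $D$ cut off carries a function $h$ as in Lemma 3. Given the earlier steps and the position of the chord, $D$ is a Boltzmann disc. By Lemmas 3 and 4, each stage is therefore good with conditional probability at least some absolute $\delta>0$, given the previous stages.

Hence the number $N_n$ of good stages among the first $n$ stochastically dominates a Binomial$(n,\delta)$ variable. Hoeffding's inequality gives
$$\mathbb P(N_n<\delta n/2)\le e^{-\delta^2n/2}. \tag{4}$$

Each step marks at most $4W$ vertices. Subadditivity of the cube root, Wald's identity, (2) and Lemma 4 give
$$\mathbb E|V_{n+1}|^{1/3}\le1+\mathbb E\big[(4W)^{1/3}\big]\sum_{k\le n}\mathbb E\tau_k\le C\,7^{3n/2}.$$
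By Markov's inequality,
$$\mathbb P(|V_{n+1}|>7^{6n})\le C\,7^{-n/2}. \tag{5}$$

**The test function.** Let $k$ be a good stage, with disc $D$ and function $h$. Define $\varphi_k$ on the white vertices of $Q$ by
$$\varphi_k=\begin{cases}1&\text{on }V_k,\\ h&\text{on }D,\\ 0&\text{elsewhere.}\end{cases}$$
This is consistent, because $V_k$ meets the half-plane of stage $k$ only within $B$, where $h=1$.

On a face removed before stage $k$, the function $\varphi_k$ is identically $1$. By Lemma 5(b), any other face outside $D$ avoids $B$, hence avoids $V_k$, and meets $D$ only in $A$. On such a face $\varphi_k$ is identically $0$. Thus $\varphi_k$ varies only along the diagonals of $D$, and $\mathcal E(\varphi_k)\le1$.

Let $\varphi$ be the sum of the $\varphi_k$ over the good stages $k\le n$. Discs from different stages have no face in common. So $\varphi$ changes by at most $1$ along each edge of $G$, and
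$$\varphi(o)=N_n,\qquad \mathcal E(\varphi)\le N_n,\qquad \varphi=0\ \text{ outside }V_{n+1}.$$

Now let $M$ be an infinite connected subgraph of $G$, let $x$ be a vertex of $M$, and put $d=d_G(o,x)$. Suppose $N_n>d$. Then $\varphi(x)\ge N_n-d>0$, so $x\in V_{n+1}$. Let $U$ be the component of $x$ in the subgraph of $M$ induced on $V_{n+1}$. Every edge of $M$ leaving $U$ ends at a zero of $\varphi$, so $\varphi\mathbf 1_U$ has energy at most $N_n$ in $M$. By (1),
$$R_M(x\leftrightarrow M\setminus U)\ge\frac{(N_n-d)^2}{N_n}\ge N_n-2d. \tag{6}$$

**Conclusion.** Given a large $r$, take $n=\lfloor\frac16\log_7r\rfloor$. By (4) and (5),
$$N_n\ge\delta n/2\qquad\text{and}\qquad|V_{n+1}|\le7^{6n} \tag{7}$$
hold with probability at least $1-Ce^{-cn}$. By the Borel–Cantelli lemma, almost surely (7) holds for all large $n$. On this event, which does not depend on $(M,x)$, for all large $r$ we have $|U|\le r$ and
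$$R_M(x\leftrightarrow M\setminus U)\ge\delta n/2-2d\ge c\log r .$$
For $(M,x)=(G,o)$ we have $d=0$, and (6) and (7) give the stated probability bound.

This proves Theorem 2, and hence the bound in Theorem 1. The resistance from $\rho$ to infinity is then infinite, so $M_\infty$ is recurrent. ∎
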